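\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Br}{\mathbf{\Sigma}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\frks}{\mathfrak{s}}
\newcommand{\frkt}{\mathfrak{t}}
\newcommand{\frku}{\mathfrak{u}}
\newcommand{\spinc}{\operatorname{Spin}^c}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Turaev torsion, volume, and quasi-alternating links]{Turaev torsion, hyperbolic volume, and quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are only finitely many hyperbolic L-spaces with bounded volume, bounded first homology, and bounded Turaev torsion. It follows that Greene's finiteness conjecture for quasi-alternating links holds for links of bounded volume with hyperbolic branched double-cover. No bound on the torsion is needed when the order of the first homology has no square factor larger than $4$. In particular, there are only finitely many hyperbolic L-space homology spheres below any given volume.
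\end{abstract}

\maketitle

\section{Introduction.}

The quasi-alternating (QA) links of Ozsv\'ath and Szab\'o \cite{OS3} form the smallest class that contains the unknot and contains a link $L$ whenever it contains both resolutions $L_0,L_1$ of some crossing of $L$ and $\det L=\det L_0+\det L_1$. The branched double-cover $\Br(L)$ of such a link is an L-space. The basic question about the size of this class is the following.

\begin{conjecture}[Greene {\cite[Conjecture 3.1]{Gr}}]\label{conj}
There are finitely many QA links of each determinant.
\end{conjecture}

Lidman and Sivek proved this for determinant at most $7$ \cite{LS}, and Qazaqzeh showed that only finitely many Jones polynomials occur for each determinant \cite{Qa}. Greene and Watson \cite{GW} tested the conjecture against an infinite family of thin knots of determinant $25$, obtained by twisting a fixed diagram. They bounded the correction terms $d(\Br(L),\frks)$ of a QA link in terms of $\det L$, and then found by calculation that the Turaev torsion, and with it the correction terms, is unbounded along their family.

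We show that the outcome of that calculation is forced, for every family of hyperbolic L-spaces of bounded volume.

\begin{theorem}\label{thm:main}
Given $D$, $V$ and $C$, there are only finitely many hyperbolic L-spaces $Y$ with $|H_1(Y)|=D$, $\vol(Y)\le V$, and $|d(Y,\frks)-d(Y,\frks')|\le C$ for all $\frks,\frks'\in\spinc(Y)$.
\end{theorem}

By Rustamov's formula $d=2\tau-\lambda$ \cite{Ru}, the last condition amounts to a bound on the Turaev torsion $\tau$.

\begin{corollary}\label{cor:qa}
Given $D$ and $V$, there are only finitely many QA links $L$ with $\det L=D$, $\Br(L)$ hyperbolic, and $\vol(S^3\setminus L)\le V$.
\end{corollary}

For links with hyperbolic branched double-cover, Conjecture \ref{conj} is therefore equivalent to the existence of some bound on the volume in terms of the determinant. We do not prove such a bound, so the conjecture itself remains open.

For most values of $D$, including all square-free ones, the torsion is not needed.

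\begin{theorem}\label{thm:squarefree}
If $D$ is not divisible by $w^2$ for any $w\geq3$, then for each $V$ there are only finitely many hyperbolic L-spaces $Y$ with $|H_1(Y)|=D$ and $\vol(Y)\le V$.
\end{theorem}

The Greene--Watson examples, whose covers are eventually hyperbolic \cite{HW}, show that this fails for $D=25$. The case $D=1$ bears on the Heegaard Floer Poincar\'e conjecture, which predicts that $S^3$ and the Poincar\'e sphere are the only prime L-space homology spheres. That conjecture is known for toroidal and Seifert fibered manifolds \cite{Ef,HRW}. Theorem \ref{thm:squarefree} shows that it has at most finitely many hyperbolic counterexamples below any volume.

Both theorems come from a description of all the infinite families. Throughout, $N$ is a compact oriented $3$-manifold with hyperbolic interior, bounded by tori $T_1,\dots,T_k$ that we call cusps, and $N(\gamma)$ is its filling along $\gamma=(\gamma_1,\dots,\gamma_k)$. Floer homology has $\bZ/2\bZ$ coefficients.

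\begin{theorem}\label{thm:structure}
Suppose that each $Y_n=N(\gamma^n)$ is an L-space with $|H_1(Y_n)|=D$, and that the length of $\gamma^n_i$ tends to infinity for each $i$. Then $N$ contains planar surfaces $P_1,\dots,P_k$, where $\partial P_i$ consists of $w_i\ge3$ coherently oriented curves on $T_i$ and $w_i^2$ divides $D$. After passing to a subsequence, the slopes $\gamma_i^n$ differ from one another by Dehn twists along $\partial P_i$.
\end{theorem}

Here is an outline of the proof. If $N$ has two taut foliations, dominated by one closed $2$-form, whose boundary slopes lie on either side of $\gamma$, then $N(\gamma)$ is not an L-space. We construct such a pair in two situations. If the cores of the fillings link one another, or their longitudes grow, then they bound surfaces with many parallel sheets, and handles in these sheets let us move the boundary slopes far enough. Otherwise the longitudes are fixed slopes $s_i$. We then build a sutured hierarchy whose foliation leans from $s_i$ towards $\gamma_i$ on every cusp. This can only fail if some $s_i$-filling contains a non-separating sphere, and Floer homology turns that sphere into $P_i$. Finally, twisting along $\partial P_i$ adds a Bernoulli polynomial to the correction terms, and these polynomials cannot cancel.

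Foliations of fillings near a longitudinal slope were constructed by Roberts \cite{Ro} and Kalelkar and Roberts \cite{KaR} for fibered manifolds, and by Li and Roberts \cite{LR} for knots in $S^3$. Massoni and Zung \cite{MZ} have studied the multislopes of foliations transverse to a given flow by means of contact structures, and our Proposition \ref{prp:bracket} is in the spirit of their convexity results. The one-cusped case of Theorem \ref{thm:structure} is essentially contained in the work of J.~and S.~Rasmussen \cite{RR} and Gillespie \cite{Gi}. The difficulty with several cusps is that twists on different cusps may cancel in Floer homology.

Section \ref{s:obstruction} establishes the obstruction. Sections \ref{s:linked} and \ref{s:unlinked} apply it in the two situations above. Section \ref{s:torsion} calculates the correction terms and completes the proofs.

\section{An obstruction.}\label{s:obstruction}

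In this section $N$ need not be hyperbolic. Foliations are co-oriented and transverse to $\partial N$, with smooth leaves and a continuous tangent plane field. \emph{Taut} means that every point lies on a smooth closed transversal. A topological foliation in which every leaf meets a closed transversal can be isotoped to have these properties \cite{Ca,KR2}, and we do so without comment.

Give each $T_i$ coordinates $(\theta,z)\in(\bR/\bZ)^2$, and call the circles $\theta=\text{const}$ \emph{fibers}. Our foliations will be transverse to the fibers, with $\theta$ increasing along the oriented boundaries of leaves and $z$ increasing along the co-orientation. The orientation of $(\theta,z)$ is then determined by that of $N$, so the direction of increasing slope does not depend on the coordinates. The restriction of a foliation $\cF$ to $T_i$ has a lifted return map $h\colon\bR\to\bR$, whose translation number we denote by $\sigma_i(\cF)$.

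A closed $2$-form \emph{dominates} $\cF$ if it is positive on $T\cF$ and equals $\pm dr\wedge d\theta$ in a collar of each $T_i$. This is a $C^0$-open condition on $T\cF$. Every taut $\cF$ is dominated by the sum of a form $f(r)\,dr\wedge d\theta$ supported in the collars and the Thom forms of finitely many closed transversals.

\begin{proposition}\label{prp:bracket}
If $\cF^-$ and $\cF^+$ are dominated by the same form $\omega$, and $\sigma_i(\cF^-)<\gamma_i<\sigma_i(\cF^+)$ for all $i$, then $N(\gamma)$ is not an L-space.
\end{proposition}

The proof uses two results.

\begin{theorem}[Bowden \cite{Bo}, Kazez--Roberts \cite{KR1}]\label{thm:et}
A foliation of a closed oriented $3$-manifold, other than the foliation of $S^1\times S^2$ by spheres, is a $C^0$-limit of positive contact structures and of negative ones.\qed
\end{theorem}

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Theorem 1.4]{OS2}}]\label{thm:os}
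An L-space has no weak symplectic semi-filling with disconnected boundary.\qed
\end{theorem}

\noindent The proof of Theorem \ref{thm:os} applies equally with $\bZ/2\bZ$ coefficients.

\begin{proof}[Proof of Proposition \ref{prp:bracket}]
Write $\gamma_i=p/q$, and let $h$ be the return map of $\cF^+$ on $T_i$. Then $h^q>\id+p$. The homeomorphism
\[\varphi=\frac1q\sum_{m=0}^{q-1}\Big(h^m-\frac{mp}q\Big)\]
therefore satisfies $\varphi\circ h>\varphi+p/q$, as does any nearby diffeomorphism. So $T_i$ has a foliation, with return map conjugate to $h$, along which $dz/d\theta>p/q$ everywhere. It is isotopic to $\cF^+|T_i$ along the fibers. After attaching a collar that carries this isotopy, we may assume that $dz/d\theta>p/q$ along $\cF^+|T_i$. Likewise we may assume that $dz/d\theta<p/q$ along $\cF^-|T_i$, and that both foliations are products near $\partial N$. They are still dominated by $\omega$.

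Apply Theorem \ref{thm:et} to the double of $N$. We obtain contact structures of either sign, approximating either foliation, on which $\omega$ is positive and which satisfy the same boundary inequalities. After an isotopy along the fibers, each has the form $\ker(dz-a\,d\theta)$ near $T_i$. Its sign is determined by the sign of $\partial_ra$.

The fibers extend to a Seifert fibration of the filling solid torus, and $\omega$ extends as a transverse area form. Near the core, the standard contact structures are $\ker(dz-a(r)\,d\theta)$ with $a\to p/q$ at the core. By interpolating $a$ monotonically, our contact structure extends over the solid torus, transverse to the fibers, provided that $a$ moves away from $p/q$ in the direction leading out of the solid torus. This holds for one sign of approximation to $\cF^+$ and for the opposite sign of approximation to $\cF^-$, and these signs do not depend on $i$.

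Thus $Y=N(\gamma)$ carries a positive and a negative contact structure on which the closed form $\omega$ is positive. If $\alpha\wedge\omega>0$ and $\delta>0$ is small, then $\omega+\delta\, d(t\alpha)$ makes $Y\times[-1,1]$ a weak semi-filling. Now apply Theorem \ref{thm:os}.
\end{proof}

\section{Linked cores.}\label{s:linked}

Write $x$ for the Thurston norm, and $\partial_iy\in H_1(T_i)$ for the part of the boundary of $y\in H_2(N,\partial N)$ on $T_i$. The goal of this section is the following.

\begin{proposition}\label{prp:split}
In the setting of Theorem \ref{thm:structure}, each $T_i$ carries a slope $s_i$ that is rationally null-homologous in $N$. Along a subsequence, $\gamma_i^n\cdot s_i$ is a non-zero constant.
\end{proposition}

We begin with a standard fact.

\begin{lemma}\label{lem:norm}
Let $J$ be a set of cusps. If they are filled along sufficiently long slopes, then the norm is unchanged on all classes $y$ with $\partial_jy=0$ for $j\in J$.
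\end{lemma}

\begin{proof}
The new norm $x'$ satisfies $x'\le x$ on this subspace. Fix $y$, and take a norm-minimizing surface in the filling that meets the cores in the least possible number $m$ of points. Its intersection with $N$ is essential. If all the filling slopes have length at least $\ell$, then $m\ell\le6(x(y)+m)$ by \cite{Ag,La}. So $m=0$ and $x'(y)=x(y)$ when $\ell$ is large. Apply this to one class inside the cone over each top-dimensional face of the unit ball of the subspace. On such a cone $x$ is linear and $x'\le x$ is convex, so equality at an interior point gives equality throughout.
\end{proof}

\begin{proposition}\label{prp:thick}
Let the lengths of the $\gamma_i^n$ tend to infinity, and let $y_n\in H_2(N,\partial N)$ satisfy $|\partial_iy_n\cdot\gamma_i^n|\le C$ for all $i$ and $n$. Suppose that the length of the slope of $\partial_iy_n$ tends to infinity for $i$ in a non-empty set $I$, and that $\partial_iy_n=0$ for $i\notin I$. Then $N(\gamma^n)$ is not an L-space for large $n$.
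\end{proposition}

Fix a triangulation of $N$ with one vertex on each cusp. Represent $y_n$ by an essential norm-minimizing surface $F=F_n$ with coherently oriented boundary, in least weight normal position. We measure distance in $F$ by counting normal discs. In this section \emph{bounded} means bounded independently of $n$.

\begin{lemma}\label{lem:handle}
There is an $r$ such that, for large $n$, no ball of radius $r$ in $F_n$ is planar.
\end{lemma}

\begin{proof}
The argument follows Plante \cite{Pl}. Number the parallel normal discs of each type consecutively. Crossing a face changes the number $j$ to $\pm j+c$, where $c$ comes from a list of bounded length. So the size of a ball is bounded by a fixed polynomial in its radius.

Suppose that there are planar balls with radii tending to infinity as $n\to\infty$. By polynomial growth we can shrink them to planar balls $B_n$ whose size $|B_n|$ tends to infinity and whose frontier has size $o(|B_n|)$. The components of $\partial F_n$ are long, so $B_n$ has $o(|B_n|)$ boundary components. Hence $\chi(B_n)\ge-o(|B_n|)$.

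The disc counts of $B_n$, divided by $|B_n|$, subconverge to a non-zero solution of the matching equations with $\chi\ge0$. There is an integral solution $G\neq0$ supported on the same disc types with $\chi(G)\geq0$. For large $n$, the surface $2G$ is then a normal summand of a component of $F_n$. But every summand of a least weight essential surface in $N$ has negative Euler characteristic: it cannot be a sphere, a disc, or an inessential torus or annulus \cite{JO}, \cite[Theorem 4.1.36 and Proposition 6.3.21]{Ma}, and $N$ has no essential tori or annuli.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:thick}]
It suffices to prove the conclusion along a subsequence. Let $N'$ be the result of filling the cusps outside $I$ along $\gamma^n$. By Lemma \ref{lem:norm}, the sutured manifold $Q$ obtained by cutting $N'$ along $F$ is taut.

For $i\in I$, the curves $\partial F\cap T_i$ are straight, and we may assume that one fixed edge of $T_i$ meets all their normal arcs. Take the fibers parallel to this edge. Let $m$ and $q$ be the intersection numbers of a fiber with $\partial F$ and with $\gamma_i^n$. The angle between $\partial F$ and $\gamma_i^n$ tends to zero, so $q\to\infty$, and
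\begin{equation}\label{e:close}
|\gamma_i^n-\operatorname{slope}(\partial F\cap T_i)|\le C/qm.
\end{equation}

\emph{A foliation.} The regions between adjacent parallel normal discs form an $I$-bundle in $Q$. Let $W$ be the union of its components that meet $\partial N'$. As $\partial F$ is coherently oriented, $W$ is a product $\Sigma\times[0,1]$ running from $R_-$ to $R_+$, and we may take its vertical direction along $\partial N'$ to be that of the fibers. Its frontier has bounded size. A compressible frontier annulus cuts off a copy of $D^2\times I$, which we add to $W$. The rest of $Q$ is then taut, so it has a taut foliation with no Reeb annuli in its sutures \cite[Lemma 3.12 and Theorem 4.2]{Ga1}.

Join the frontier annuli to $\partial N'$ by disjoint arcs in $\Sigma$ that follow shortest paths. Extend the foliation over $W$ so that it is horizontal, except near the frontier and over these arcs, along which we carry the holonomy of the annuli out to the boundary. Regluing along $F$ gives a taut foliation $\cF$ of $N'$.

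Call a normal arc of $\partial F$ \emph{good} if, on both sides of $F$, the ball of radius $r+1$ about it lies in the horizontally foliated part of $W$. A shortest path to the boundary comes near the boundary only in its last few steps. So all but a bounded number of arcs are good.

\emph{Blocks.} By Lemma \ref{lem:handle}, the ball about a good arc contains a one-holed torus $Z$ that meets $\partial F$ in a segment of that arc. Measure height so that $F$ is at height $0$ and the adjacent sheets are at heights $\pm1$. For $c\in\{0,\frac12\}$, the \emph{block} $Z\times[c-\frac25,c+\frac25]$ is embedded and horizontally foliated. Each block meets at most $K$ others, where $K$ is bounded.

Divide $\partial F$ into stretches of bounded length, each containing at least $2K$ good arcs. By Haxell's theorem on independent transversals \cite{Ha}, we can choose one block for each stretch and each value of $c$ so that the chosen blocks are disjoint.

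Every compactly supported homeomorphism of an open interval is a commutator. We can therefore refoliate a block, transverse to the vertical direction, so that leaves crossing its face on $\partial N'$ are displaced by any such homeomorphism, while nothing changes along its frontier. Define $\cF^+$ by using, in every chosen block, a homeomorphism that is at least the identity and sends $c-\frac13$ above $c+\frac13$. Define $\cF^-$ symmetrically.

A leaf of $\cF^+|T_i$ never crosses $\partial F$ downwards. Suppose that it runs alongside good arcs and passes, in order, a block with $c=0$ on the sheet below it, a block with $c=\frac12$, and a block with $c=0$ on the sheet above it. Then it has crossed $\partial F$ upwards. Since boundedly many arcs are not good, the leaf crosses $\partial F$ at least once in every $B$ circuits of the $\theta$-circle, with $B$ bounded. Thus $\sigma_i(\cF^+)$ exceeds the slope of $\partial F$ by at least $1/Bm$, and similarly for $\cF^-$. By \eqref{e:close}, $\sigma_i(\cF^-)<\gamma_i^n<\sigma_i(\cF^+)$ for large $n$.

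\emph{A common form.} Through a point of a chosen block, form a loop as follows. Go vertically to just above the block, horizontally towards $\partial N'$, along a fiber in the collar until just below the block, and then back. After a slight tilt, this loop is transverse to $\cF$ and vertical wherever it meets a chosen block. So it is transverse to $\cF^\pm$. Start with a form dominating $\cF$, and add large multiples of a collar form and of the Thom forms of finitely many such loops. The result dominates $\cF^+$ and $\cF^-$, and Proposition \ref{prp:bracket} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:split}]
Since $D$ annihilates $H_1(Y_n)$, there are classes $y_i^n$ with $\partial_iy_i^n\cdot\gamma_i^n=D$ and $\partial_jy_i^n=a^n_{ij}\gamma_j^n$ for $j\ne i$. By the symmetry of linking numbers, $a_{ij}^n=0$ if and only if $a_{ji}^n=0$. We pass to subsequences freely.

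If $\partial_iy_i^n$ is unbounded, then so is the length of its slope, because its divisibility is at most $D$. This contradicts Proposition \ref{prp:thick}. So we may assume that each $\partial_iy_i^n$ is constant. If some $a^n_{ij}$ is non-zero for infinitely many $n$, then $y_i^n+y_j^n$ contradicts Proposition \ref{prp:thick} in the same way. Hence all $a_{ij}^n$ vanish, and we take $s_i$ to be the slope of $\partial_iy_i^n$.
\end{proof}

\section{Unlinked cores.}\label{s:unlinked}

Write $N(s_i)$ for the result of filling $T_i$ alone.

\begin{proposition}\label{prp:unlinked}
Suppose that each $T_i$ carries a slope $s_i$ that is rationally null-homologous in $N$, and that no $N(s_i)$ contains a non-separating sphere. If every $\gamma_i$ is different from $s_i$ and sufficiently close to it, then $N(\gamma)$ is not an L-space.
\end{proposition}

There are finitely many ways to choose a side of each $s_i$, so we fix one. Say that $T_i$ has \emph{type} $\eps_i=+1$ if $\gamma_i$ lies above $s_i$, and type $\eps_i=-1$ otherwise. Let $z_i\in H^1(N)$ be dual to a surface whose boundary is a non-zero multiple of $s_i$. It vanishes on $s_i$ and on $H_1(T_j)$ for $j\ne i$, but not on $H_1(T_i)$. Linear relations in this section are over $\bR$.

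\subsection{Marked sutures.}

We use Gabai's theory of sutured manifolds \cite{Ga1,Ga2}. A decomposing surface is \emph{groomed} if it meets each component $V$ of $R=R_+\cup R_-$ either in parallel, coherently oriented, non-separating curves, or in arcs that meet each component of $\partial V$ coherently. Every non-zero class in a taut sutured manifold has a groomed representative that gives a taut decomposition \cite[Lemma 0.7]{Ga2}. Our decomposing surfaces have no closed components.

We will decompose $(N,\partial N)$ repeatedly. At a given stage $Q$, a cusp is \emph{uncut} if it is still a toral suture. An annular suture is \emph{marked} if it is contained in $\partial N$. A marked suture $A\subset T_i$ will always have slope $s_i$. We give it the type of $T_i$, and let $p(A)$ be its oriented core multiplied by $\eps_i$. Call $y\in H^1(Q)$ \emph{admissible} if it vanishes on the uncut cusps and $y(p(A))\ge0$ for all marked $A$.

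We use two kinds of taut groomed decomposition.
\begin{itemize}
\item An \emph{admissible decomposition} is along a surface dual to an admissible class $y$, possibly zero. If $y(p(A))>0$, then the surface crosses $A$, which ceases to be marked. Otherwise it divides $A$ into marked sutures.
\item \emph{Cutting} an uncut cusp $T_j$ means decomposing along a surface dual to $\pm z_j|Q$. This divides $T_j$ and the old marked sutures into marked sutures.
\end{itemize}
The first step cuts a cusp of $N$. After that we cut $T_j$ only when $s_j\ne0$ in $H_1(Q;\bR)$. So every component of every later surface meets the non-toral part of $\partial Q$, and the union of $N\setminus Q$ with the cut cusps stays connected.

\subsection{Termination.}

\begin{lemma}\label{lem:terminate}
From any stage after the first step, finitely many admissible decompositions lead to a stage with no non-zero admissible class.
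\end{lemma}

\begin{proof}
We use sutured Floer homology as a complexity, following Juh\'asz \cite{Ju}. Plug each uncut cusp $T_j$ with the figure eight knot exterior $E$, gluing the longitude to a slope other than $s_j$. The plugged manifold lies in a rational homology sphere with connected complement. So it has $H_2=0$, as do all the manifolds derived from it below. Product annuli can be isotoped off the plugs, because $E$ has no essential annuli. So can horizontal surfaces, because an essential piece in $E$ could be traded for annuli in $\partial E$, lowering the norm.

For a taut $G$, let $\rho(G)$ be the rank of $SFH$ of the plugged manifold. We need the following facts from \cite[Theorem 3 and \S\S2, 4--7]{Ju}.
\begin{enumerate}
\item[(a)] $\rho$ is multiplicative over components and under horizontal decomposition, and $\rho\ge2$ for a non-product.
\item[(b)] Decomposing along product annuli makes $G$ reduced and does not increase $\rho$.
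\item[(c)] If $G$ is reduced and horizontally prime, with no product components, then a taut groomed decomposition in a non-zero class lowers $\rho$.
\end{enumerate}

A \emph{skeleton} of $Q$ is a submanifold $G$ without product components such that $Q=G\cup W$, where $W=\Sigma\times I$ is a product that contains the annular sutures and meets $G$ along product annuli.

Decompositions of a skeleton transfer to $Q$, in the following sense. Let $y$ be admissible, and let $G\rightsquigarrow G'$ be a taut groomed decomposition along a surface $S_G$ dual to $y|G$. \emph{Then there is an admissible decomposition of $Q$, in the class $y$, whose result has the non-product components of $G'$ as a skeleton.}

To see this, extend $S_G$ into $W$. Turn its circles on the frontier up to $R_+$ inside a collar, and add a vertical surface dual to $y|W$ that matches its arcs and meets each suture coherently. Adding vertical annuli parallel to the frontier makes the class equal to $y$. The extension cuts $W$ into products, so it decomposes $Q$ into $G'$ with a product attached along product annuli and discs. Now make it groomed by oriented sums with pushed-in subsurfaces of $R$, as in \cite[Lemma 3.9]{Ga1} and \cite[Lemma 0.6]{Ga2}. Summing with a subsurface $X$ attaches to the decomposed manifold the product region between $X$ and its pushed-in copy, again along product annuli and discs. The result is taut by \cite[Lemma 3.12]{Ga1}, and has the required skeleton.

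Among all stages reachable by admissible decompositions, and all their skeleta, choose $(Q,G)$ with $\rho(G)$ least and then with the most components in $G$. This is possible by (a). By (b) we may take $G$ reduced. It is horizontally prime, since a horizontal decomposition transfers with $y=0$ and would add a component. By (c), every admissible class vanishes on $G$. The same holds at any later stage that has $G$ as a skeleton.

Let $\Gamma$ be the graph whose vertices are the components of $G$ and $W$ and whose edges are the frontier annuli. Suppose that $y\neq0$ is admissible. We make one of three admissible decompositions, each of which keeps $G$ as a skeleton.

If $\Sigma$ is not planar, decompose along the vertical annulus over a non-separating curve. If $\Sigma$ is planar and $y|W\ne0$, then, as $y$ vanishes on the frontier, some component of $W$ has two sutures on whose cores $y$ has opposite signs. Decompose along a vertical disc joining them, oriented to have the same signs as $y$. In the remaining case $y$ comes from $H^1(\Gamma)$, so some frontier annulus is non-separating. Decompose along it, after summing with a subsurface of $R$ to remove each boundary curve that separates its component of $R$. Each such sum attaches a connected product along a single annulus, so $b_1(\Gamma)$ drops.

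In each case the triple consisting of $b_1(\Gamma)$, the genus of $\Sigma$, and the number of annular sutures decreases lexicographically. So the process stops.
\end{proof}

\subsection{The hierarchy.}

Call a component of a decomposing surface \emph{complete} if its boundary lies in $\partial N$, that is, on marked sutures and on the cusp being cut.

\begin{lemma}\label{lem:hierarchy}
There is a sequence of cuts and admissible decompositions, ending in product balls, with the following properties. Every complete planar component has boundary curves of both types. A complete planar component that meets $T_j$, at the step when $T_j$ is cut, has at least two boundary curves of type $\eps_j$.
\end{lemma}

\begin{proof}
\emph{The first cusp.} For $i\ne j$, write $i\to j$ if $s_j^{\pm1}$ is a product of conjugates of $s_i$ in $\pi_1(N)$. By hyperbolicity such a product has at least two factors. A directed cycle would therefore express some $s_i^{\pm1}$ as a product of $a\ge2$ conjugates of $s_i$. This would give a map of a sphere into $N(s_i)$ meeting the core algebraically $a\mp1\neq0$ times, and hence a non-separating sphere. So there is no cycle. Number the cusps so that no arrow leaves $1$, and cut $T_1$ first.

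\emph{Two invariants.} A \emph{positive relation} is an equation $\sum a_A\,p(A)=0$ in $H_1(Q;\bR)$, with all $a_A\ge0$ and not all zero. A \emph{tie} is a map of a planar surface into $Q$ in which one boundary curve is $s_j^{\pm1}$ on an uncut cusp $T_j$, and all the others are curves $p(A)$ for marked sutures of type $-\eps_j$. We call these other curves the \emph{tails}. By hyperbolicity there are at least two of them. We maintain the following conditions.
\begin{enumerate}
\item[(I)] Positive relations involve only sutures on $T_1$.
\item[(II)] There are no ties.
\end{enumerate}
They hold after the first cut. Admissible decompositions preserve them, since the new manifold lies in the old one and its marked sutures lie in the old ones.

Apply Lemma \ref{lem:terminate}. Let $\Lambda\subset H_1(Q;\bR)$ be the span of those $p(A)$ that occur in positive relations. This is the largest subspace of the cone generated by all the $p(A)$.

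\emph{Case 1: $s_j\notin\Lambda$ for some uncut cusp.} Choose $\eta\in H^1(Q;\bR)$ that vanishes on $\Lambda$, is positive on each $p(A)\notin\Lambda$, and is non-zero on each uncut $s_j\notin\Lambda$. Choose an uncut $T_j$ maximizing $|\eta(s_j)|$, and of type $-\eps_1$ if there is such a maximizer. Cut $T_j$, choosing the sign of $z_j$ so that $\eta(p(A))>0$ for the new sutures $A\subset T_j$.

Evaluating $\eta$ on a positive relation shows that (I) persists. Suppose that there is now a tie, with a boundary curve on the uncut cusp $T_l$. It has a tail on $T_j$, since there were no ties before. Also $|\eta(s_l)|$ is the sum of the non-negative values of $\eta$ on the tails. By maximality, $|\eta(s_l)|=|\eta(s_j)|$ and $\eta$ vanishes on the other tails. These lie in $\Lambda$, hence on $T_1$. So the tails have type $\eps_1$, which gives $\eps_j=\eps_1$ and $\eps_l=-\eps_1$. This contradicts the choice of $j$, so (II) persists. We now apply Lemma \ref{lem:terminate} again and repeat. Case 1 occurs at most $k-1$ times.

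\emph{Case 2: $s_j\in\Lambda$ for every uncut cusp.} We claim that $Q$ is a union of balls. There is no non-zero admissible class, so the $p(A)$ generate $H_1(Q;\bR)$, modulo the uncut cusps, as a cone. In particular some $\sum a_A\,p(A)$, with every $a_A>0$, lies in the homology of the uncut cusps. Evaluating the $z_j$ shows that it is a combination of the $s_j$, and so lies in $\Lambda$. Hence, if there are any marked sutures, there is a positive relation involving all of them. By (I) they all lie on $T_1$.

Attach $2$-handles along the marked sutures to get $Q'\subset N(s_1)$. Let $k'$ be the number of uncut cusps. Their homology spans $H_1(Q';\bR)$, and their slopes $s_j$ die there, so $b_1(Q')\le k'$. The total genus of $\partial Q'$ is at most $b_1(Q')$, so all its other components are spheres. Since $H_1(\partial Q';\bR)\to H_1(Q';\bR)$ is onto, $H_2(Q';\bR)$ is spanned by the components of $\partial Q'$.

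A positive relation would give a class in $H_2(Q';\bR)$ with non-zero intersection with the core of $N(s_1)$. Some boundary sphere would then be non-separating in $N(s_1)$. So there are no marked sutures, and $Q=Q'$. Each component of $Q$ is irreducible and has a sphere in its boundary, which proves the claim.

\emph{Planar components.} The boundary of a complete component is oriented as the sutures are. If it is all of one type, then it gives a positive relation, so it lies on $T_1$. The component is then not planar, as it would cap off to a non-separating sphere in $N(s_1)$. Finally, suppose that a complete planar component meets $T_j$ when that cusp is cut, and has only one boundary curve of type $\eps_j$. With one of its orientations it is a tie at the previous stage, contrary to (II).
\end{proof}

\subsection{The foliation.}

Choose coordinates on $T_i$ in which $s_i$ has slope $0$.

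\begin{lemma}\label{lem:foliation}
$N$ has a taut foliation $\cF$ with the following properties.
\begin{enumerate}
\item The return map $h_i$ on $T_i$ has a fixed point, and $\eps_i(h_i-\id)\ge0$.
\item There are finitely many compact leaves, each has boundary, and the closure of every leaf contains one.
\item Every compact leaf of positive genus contains a simple loop whose holonomy is a contraction on both sides.
\item Every compact planar leaf meets cusps of both types.
\item Each $T_j$ contains a closed curve $b_j$ of $\cF|T_j$ whose leaf is either non-compact, or is compact and planar with a further boundary curve of type $\eps_j$ that is not one of $b_1,\dots,b_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run Gabai's construction \cite[Theorem 4.2]{Ga1} backwards along the hierarchy of Lemma \ref{lem:hierarchy}, starting from the product foliation of the balls. We recall a step in order to keep track of the boundary.

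Suppose that $Q$ decomposes along $S$ into a manifold that has been foliated. Reglue the two copies of $S$. Over a component $V$ of $R$ with $\lambda=S\cap V\ne\emptyset$, the boundary is now a staircase, with transverse steps along $\lambda$. Attach infinitely many layers $(V\setminus\lambda)\times I$, each continuing the steps of the previous one, and compactify with a leaf $V$. Call this region the \emph{collar} of $V$.

If $\lambda$ consists of arcs, the layers are foliated as products. If it consists of parallel curves, first fill in between them to form a single annular step, with holonomy $g$. Then foliate each layer with holonomy $g$ around both sides of $\lambda$ and trivial holonomy around $\partial V$. This is possible because an arc joins the two sides. In either case every leaf that enters the collar accumulates on $V$. Moreover $[\lambda]\neq0$ in $H^1(V)$, and the holonomy of a loop in $V$ is a contraction when its intersection number with $\lambda$ has the appropriate sign.

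Let $A$ be a marked suture, and let $y$ be the class of $S$. If $S$ crosses $A$, then every leaf in the interior of $A$ spirals from one boundary circle to the other. The direction is determined by the sign of $y$ on the core. We fix the sign of Poincar\'e duality so that $y(p(A))>0$ gives spiralling in the direction prescribed in (1). If $S$ does not cross $A$, then $A$ is a union of marked sutures of the next stage and of annuli in collars, which have trivial holonomy. A cusp that is being cut is a union of marked sutures of the next stage. So (1) follows by induction.

The complete components of the decomposing surfaces become compact leaves. Every other leaf runs into a step, directly or through an unmarked suture, and so enters a collar. It accumulates on a leaf that arose earlier in the hierarchy. This gives (2), and (4) holds by Lemma \ref{lem:hierarchy}. There are no closed leaves, so every leaf meets a closed transversal.

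Let $L$ be a compact leaf of positive genus. Each side of $L$ is eventually met by a decomposing surface, and so acquires a collar, with a non-zero class $\lambda_\pm\in H^1(L)$. Choose $\mu\in H^1(L;\bZ)$ that vanishes on $\partial L$ and is not proportional to either $\lambda_\pm$. Replace $L$ by $L\times I$, foliated with holonomy $c\mapsto g^{\mu(c)}$, where $g$ has no interior fixed point. This preserves (1), (2) and (4). The homology classes of simple loops are dense among directions in $H_1(L;\bR)$. So there are simple loops on which $\mu$ and $\lambda_-$, or $\mu$ and $\lambda_+$, have any prescribed signs. This gives (3) for both ends of $L\times I$.

For (5), let $b_j$ be a curve in which the surface that cuts $T_j$ meets $T_j$. If it lies on a compact leaf $L$ of positive genus, move it into the interior of $L\times I$. If it lies on a compact planar leaf, Lemma \ref{lem:hierarchy} provides the further curve. That leaf contains no other $b_i$, because different cusps are cut at different steps.
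\end{proof}

\subsection{Perturbing the slopes.}

Let $\alpha$ be an embedded arc in a leaf, with both ends on $\partial N$. Let $J\subset\partial N$ be a short transversal at its initial point. Holonomy sweeps out an embedded rectangle $\alpha\times J$. We may cut along the rectangle and \emph{reglue} by a homeomorphism $u$ of $J$. On $\partial N$, leaves that cross $J$ are then displaced by $u$, and leaves that cross the terminal interval are displaced by a conjugate of $u^{-1}$. Nothing else changes there. The tangent planes change by little if $u$ is close to the identity, and in particular if $J$ is short.

\begin{proof}[Proof of Proposition \ref{prp:unlinked}]
We construct a foliation $\cF^+$, arbitrarily $C^0$-close to $\cF$, such that $\sigma_i(\cF^+)>0$ on the cusps of positive type and $\sigma_i(\cF^+)=0$ on the others. Call a point of $\partial N$ a \emph{sink} if it lies on a positive cusp and not on a closed boundary leaf, or on a negative cusp $T_j$ and not on $b_j$. The sinks form an open set.

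First consider each compact leaf of positive genus that meets a positive cusp. Take an arc $\alpha$ in it that starts on that cusp, runs once around the loop given by (3), and returns beside itself. For short $J$, the terminal interval $J'$ may be identified with an interval in the interior of $J$. Reglue by a map $u$ that moves every interior point of $J$ upwards and moves $J'$ off itself. The net displacement is the composite of $u$ and a homeomorphism supported in $J'$, so it also moves every interior point of $J$ upwards. Call the result $\cF'$. It still satisfies $h_i\geq\id$ on the positive cusps, and the boundary leaves through the interior of each $J$ now consist of sinks.

We claim that every closed boundary leaf $c$ of $\cF'$ on a positive cusp is joined to a sink by a path in a leaf. The curve $c$ is also a boundary leaf of $\cF$, and the closure of its leaf in $\cF$ contains a compact leaf $L$. By (4) and (5), $L$ contains a sink, unless it has positive genus and meets a positive cusp. In that case it meets the interior of one of the intervals $J$. So a path in a leaf of $\cF$ runs from $c$ to a sink or to the interior of some $J$. If the path meets a reglued rectangle, divert it at the first such point and follow the rectangle to $J$. This proves the claim.

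The closed boundary leaves on the positive cusps form a compact set. So there are finitely many rectangles whose initial intervals meet all these leaves in their interiors and whose terminal intervals consist of sinks. Reglue along them in turn, by maps that are very close to the identity and move interior points upwards. Each regluing moves the later rectangles only slightly. On a positive cusp, the downward displacements occur on a compact set of leaves where $h_i-\id$ is bounded away from zero, so they create no fixed point. The upward displacements remove all the existing ones. On a negative cusp $T_j$, the curve $b_j$ is untouched. This gives $\cF^+$.

Symmetrically, there is a foliation $\cF^-$ close to $\cF$ with $\sigma_i(\cF^-)<0$ on the negative cusps and $\sigma_i(\cF^-)=0$ on the positive ones. A form dominating $\cF$ dominates both. If each $\gamma_i$ is close to $s_i$ on the chosen side, then $\sigma_i(\cF^-)<\gamma_i<\sigma_i(\cF^+)$, and Proposition \ref{prp:bracket} applies.
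\end{proof}

\section{Turaev torsion.}\label{s:torsion}

\subsection{Twisting along a sphere.}

Suppose that each $s_j$ is rationally null-homologous in $N$, and let $w_j$ be its order in $H_1(N)$. Let $P_j\in H_2(N,\partial N)$ be the primitive class with boundary $w_js_j$. If no $\gamma_i$ equals $s_i$, then pairing with the $P_i$ shows that $s_j$ also has order $w_j$ in $H_1(N(\gamma))$. Surgery with coefficient $-1$ on the curve $s_j$, framed by $T_j$, changes $\gamma_j$ by a Dehn twist along $s_j$. We call this \emph{twisting} on $T_j$.

Attach the corresponding $2$-handle to $N\times I$, and cap off $P_j$ to get a class $\Sigma$ with $\Sigma^2=-w_j^2$. For a spin$^c$ structure $\frkt$ on this cobordism, put $v(\frkt)=\langle c_1(\frkt),\Sigma\rangle/w_j$. Modulo $2$, this depends only on $\frku=\frkt|N$. Define $\theta_j(\frku)\in[0,1)$ to be $(v+1)/2$ modulo $1$, and set
\[f_j(\frku)=\theta_j(\frku)\big(1-\theta_j(\frku)\big).\]

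\begin{lemma}\label{lem:twist}
Suppose that $N(s_j)$ contains a non-separating sphere. Let $Y=N(\gamma)$ be a rational homology sphere, and let $Y'$ be the result of twisting on $T_j$. Then $|H_1(Y')|=|H_1(Y)|$, and $Y'$ is an L-space if and only if $Y$ is. If they are L-spaces, then there is a bijection $\frks\mapsto\frks'$ of spin$^c$ structures, preserving restrictions to $N$, such that
\[d(Y',\frks')-d(Y,\frks)=f_j(\frks|N).\]
\end{lemma}

\begin{proof}
Zero surgery on $s_j\subset Y$ has $b_1=1$, which gives the equality of orders. It also contains a non-separating sphere, so its Floer homology with twisted Novikov coefficients vanishes \cite{Ni}. By the twisted exact triangle \cite{AP}, the $2$-handle cobordism $X\colon Y\to Y'$ induces an isomorphism on $\widehat{HF}$ over the Novikov field. This isomorphism is a weighted sum of the maps $F_{X,\frkt}$. In particular the two groups have the same rank.

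Suppose that $Y$ and $Y'$ are L-spaces. A non-zero term in the determinant of the isomorphism gives a set $\mathcal T\subset\spinc(X)$, restricting bijectively to both ends, with $F_{X,\frkt}\ne0$ for $\frkt\in\mathcal T$. The cobordism $X$ is negative definite and $c_1(\frkt)^2=-v(\frkt)^2$. So for every $\frkt\in\spinc(X)$,
\begin{equation}\label{e:d}
d(Y',\frkt|Y')-d(Y,\frkt|Y)\ \ge\ \big(1-v(\frkt)^2\big)/4
\end{equation}
by \cite{OS1}, and equality holds for $\frkt\in\mathcal T$.

The extensions to $X$ of a spin$^c$ structure on either end form a $\bZ$-torsor, along which $v$ changes in steps of $2$. Hence $\mathcal T_0=\{\frkt: -1\le v(\frkt)<1\}$ also restricts bijectively to both ends, and it minimizes $v^2$ among the extensions of each $\frks$. The left side of \eqref{e:d} has the same sum over $\mathcal T_0$ as over $\mathcal T$, while the sum of the right side over $\mathcal T_0$ is at least its sum over $\mathcal T$. So equality holds in \eqref{e:d} throughout $\mathcal T_0$. There $(1-v^2)/4=f_j$.
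\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take the slopes $s_i$ from Proposition \ref{prp:split}. As $\gamma_i^n\cdot s_i$ is constant, $\gamma_i^n\to s_i$, and after passing to a subsequence the $\gamma_i^n$ differ by twisting. By Proposition \ref{prp:unlinked}, some $N(s_j)$ contains a non-separating sphere.

Fill all the other cusps along $\gamma^n$, with $n$ large, to get a hyperbolic manifold $M$. By Lemma \ref{lem:twist}, $M$ has more than one L-space filling. Its Thurston norm is therefore one less than the degree of its Alexander polynomial \cite[Proposition 1.3 and Corollary 2.3]{RR}. The filling $M(s_j)$ is the connected sum of $S^1\times S^2$ and a rational homology sphere, so its Alexander polynomial is constant. Hence that of $M$ is a constant multiple of $(t^{w_j}-1)/(t-1)$, and $P_j$ has norm $w_j-2$ in $M$. By Lemma \ref{lem:norm} the same is true in $N$. So $P_j$ is represented by a planar surface with $w_j$ boundary curves, and $w_j\geq3$ by hyperbolicity. Moreover
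\[D=|\gamma^n_j\cdot s_j|\cdot w_j\cdot|\operatorname{Tors}H_1(M)|,\]
and $s_j$ is an element of order $w_j$ in $H_1(M)$. Thus $w_j^2$ divides $D$.

By Lemma \ref{lem:twist}, we still have L-spaces of order $D$ if we replace every $\gamma_j^n$ by one fixed, long term of that sequence. Fill $T_j$ along this slope and repeat the argument with the remaining cusps. By Lemma \ref{lem:norm}, the planar surfaces that we find may be taken in $N$.
\end{proof}

\subsection{The twists do not cancel.}

Continue in the setting of Theorem \ref{thm:structure}. Let $Y(0)$ be one member of the subsequence, and for $t\in\bZ^k$ let $Y(t)$ be obtained by twisting $t_j$ times on each $T_j$. By Lemma \ref{lem:twist} these are all L-spaces, and their spin$^c$ structures restrict onto the same set $\mathcal S\subset\spinc(N)$. This set is a torsor over the finite group $H=H_1(N)/H_1(\partial N)$. For $\frku\in\mathcal S$, let $\bar d_t(\frku)$ be the average of $d(Y(t),\frks)$ over the $\frks$ that restrict to $\frku$. The lemma gives
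\begin{equation}\label{e:linear}
\bar d_t=\bar d_0+t_1f_1+\dots+t_kf_k .
\end{equation}

\begin{proposition}\label{prp:independent}
The functions $f_1,\dots,f_k$ on $\mathcal S$ are linearly independent modulo constants.
\end{proposition}

\begin{proof}
Write $e(\theta)=e^{2\pi i\theta}$, and define characters of $H$ by $\chi_j(a)=e(a\cdot P_j/w_j)$. Since $P_j$ is primitive, $\chi_j$ has order $w_j$.

We first claim that $\chi_i\ne\chi_j^{\pm1}$ for $i\ne j$. Otherwise $w_i=w_j=w$, and $(P_i\mp P_j)/w$ is an integral class with boundary $s_i\mp s_j$. Its norm is at most $2(w-2)/w<2$. The norm is even, since the class has a norm-minimizing representative with two boundary curves. So it is zero, which is impossible in a hyperbolic manifold.

Let $\frku_0\in\mathcal S$ come from a spin structure. Conjugation shows that $\theta_j(\frku_0)\in\{0,\frac12\}$. If $w_j$ is odd, then $\langle c_1,\Sigma\rangle$ is odd and $\theta_j(\frku_0)=0$. For $a\in H$ we have $\theta_j(\frku_0+a)\equiv\theta_j(\frku_0)+a\cdot P_j/w_j$ modulo $1$. The Fourier series of $\theta(1-\theta)$ now gives
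\[f_j(\frku_0+a)=\frac16-\frac1{2\pi^2}\sum_{m\ne0}\frac{e(m\theta_j(\frku_0))}{m^2}\,\chi_j(a)^m .\]

Suppose that $\sum c_if_i$ is constant and that some $c_i$ is non-zero. Choose $j$ with $c_j\ne0$ and $w=w_j$ as large as possible. For $b\in(\bZ/w)^\times$, consider the Fourier coefficient of $\sum c_if_i$ at $\chi_j^b$. By the choice of $j$, only those $i$ with $\langle\chi_i\rangle=\langle\chi_j\rangle$ contribute. For these write $\chi_j=\chi_i^{u_i}$. The $u_i$ are distinct in $U=(\bZ/w)^\times/\pm1$, by the claim. For $m$ prime to $w$, the factor $e(m\theta_i(\frku_0))$ is a sign that depends only on $i$. So
\[\sum_i\pm c_i\,g(bu_i)=0\quad\text{for all }b\in U,\qquad\text{where}\quad g(b)=\sum_{m\equiv b\ (\mathrm{mod}\ w)}\frac1{m^2}.\]
The Fourier coefficients of $g$ on $U$ are non-zero multiples of the Dirichlet $L$-values $L(2,\psi)$, none of which vanishes. So the translates of $g$ are linearly independent, and $c_j=0$. This is a contradiction.
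\end{proof}

\subsection{Conclusion of the argument.}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:squarefree}]
Suppose that there are infinitely many hyperbolic L-spaces of order $D$ and volume at most $V$. By the J\o rgensen--Thurston theorem \cite{Th}, infinitely many of them are fillings $N(\gamma^n)$ of one manifold $N$, with $k\geq1$ and with all the slopes becoming long. Theorem \ref{thm:structure} gives $w_1\ge3$ with $w_1^2$ dividing $D$. This proves Theorem \ref{thm:squarefree}.

It also shows that a subsequence has the form $Y(t^n)$ with $|t^n|\to\infty$. By \eqref{e:linear} and Proposition \ref{prp:independent}, the difference between the largest and smallest values of $\bar d_{t^n}$ tends to infinity. The same is then true of the correction terms of $Y(t^n)$. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qa}]
Greene and Watson \cite[Proposition 3]{GW} showed that the correction terms of $\Br(L)$ are bounded below in terms of $\det L$ when $L$ is QA. Applying this to the mirror image bounds them above. By the orbifold theorem, the covering involution of a hyperbolic $\Br(L)$ is conjugate to an isometry, and $\vol\Br(L)\le2\vol(S^3\setminus L)$. So only finitely many manifolds occur, by Theorem \ref{thm:main}. Each has a finite isometry group, and therefore covers only finitely many links.
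\end{proof}

\subsection{Closing remarks.}

The bound on correction terms in \cite{GW} uses only surgery triads. So the argument also shows that there are finitely many hyperbolic formal L-spaces, in the sense of Greene and Levine \cite{GL}, of given order and bounded volume.

The branched double-cover of a link whose reduced Khovanov homology over $\bZ/2\bZ$ has rank $\det L$ is an L-space \cite{OS3}. By Theorem \ref{thm:squarefree}, an infinite family of such links, with fixed determinant, bounded volume and hyperbolic covers, can exist only if the determinant has a square factor $w^2\geq9$. This accounts for the square determinant in the examples of \cite{GW}.

Two things separate Corollary \ref{cor:qa} from Conjecture \ref{conj}: the links whose covers are not hyperbolic, and a bound on the volume. The second seems to be the main issue. Is the volume of a hyperbolic L-space bounded in terms of the order of its first homology? By Theorem \ref{thm:squarefree}, a positive answer would also leave only finitely many hyperbolic L-space homology spheres.

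\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000).

\bibitem{AP} Y. Ai and T. Peters, \emph{The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. 10 (2010).

\bibitem{Bo} J. Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. 26 (2016).

\bibitem{Ca} D. Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. 1 (2001).

\bibitem{Ef} E. Eftekhary, \emph{Bordered Floer homology and existence of incompressible tori in homology spheres}, Compos. Math. 154 (2018).

\bibitem{Ga1} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. 18 (1983).

\bibitem{Ga2} D. Gabai, \emph{Foliations and the topology of 3-manifolds II}, J. Differential Geom. 26 (1987).

\bibitem{Gi} T. Gillespie, \emph{L-space fillings and generalized solid tori}, arXiv:1603.05016.

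\bibitem{Gr} J. Greene, \emph{Homologically thin, non-quasi-alternating links}, Math. Res. Lett. 17 (2010).

\bibitem{GL} J. Greene and A. Levine, \emph{Strong Heegaard diagrams and strong L-spaces}, Algebr. Geom. Topol. 16 (2016).

\bibitem{GW} J. Greene and L. Watson, \emph{Turaev torsion, definite 4-manifolds, and quasi-alternating knots}, arXiv:1106.5559.

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{Ha} P. Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. 10 (2001).

\bibitem{HW} N. Hoffman and G. Walsh, \emph{The big Dehn surgery graph and the link of $S^3$}, Proc. Amer. Math. Soc. Ser. B 2 (2015).

\bibitem{JO} W. Jaco and U. Oertel, \emph{An algorithm to decide if a 3-manifold is a Haken manifold}, Topology 23 (1984).

\bibitem{Ju} A. Juh\'asz, \emph{The sutured Floer homology polytope}, Geom. Topol. 14 (2010).

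\bibitem{KaR} T. Kalelkar and R. Roberts, \emph{Taut foliations in surface bundles with multiple boundary components}, Pacific J. Math. 273 (2015).

\bibitem{KR1} W. Kazez and R. Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. 21 (2017).

\bibitem{KR2} W. Kazez and R. Roberts, \emph{Taut foliations}, Comm. Anal. Geom. 27 (2019).

\bibitem{La} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).

\bibitem{LR} T. Li and R. Roberts, \emph{Taut foliations in knot complements}, Pacific J. Math. 269 (2014).

\bibitem{LS} T. Lidman and S. Sivek, \emph{Quasi-alternating links with small determinant}, arXiv:1507.04705.

\bibitem{MZ} T. Massoni and J. Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem{Ma} S. Matveev, \emph{Algorithmic topology and classification of 3-manifolds}, 2nd ed., Springer, 2007.

\bibitem{Ni} Y. Ni, \emph{Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013).

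\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{Pl} J. Plante, \emph{Foliations with measure preserving holonomy}, Ann. of Math. 102 (1975).

\bibitem{Qa} K. Qazaqzeh, \emph{Jones polynomial versus determinant of quasi-alternating links}, arXiv:2208.02984.

\bibitem{RR} J. Rasmussen and S. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, arXiv:1508.05900.

\bibitem{Ro} R. Roberts, \emph{Taut foliations in punctured surface bundles, I}, Proc. London Math. Soc. 82 (2001).

\bibitem{Ru} R. Rustamov, \emph{Surgery formula for the renormalized Euler characteristic of Heegaard Floer homology}, arXiv:math/0409294.

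\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
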